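# Exact ballistic factor in the wave-function statistics of disordered conductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uski, Mehlig and Schreiber found numerically that wave functions in thick disordered wires depart from the diffusive nonlinear σ model, and attributed this to ballistic motion. We prove the underlying law for the Anderson model at fixed disorder, for samples of any aspect ratio. In every large-sample limit the intensity is the local density of states of the infinite lattice times an independent Gaussian intensity with a random envelope. This identifies the ballistic contribution to all orders and shows that random-matrix statistics are never reached, however thick the wire. The proof classifies all translation-invariant solutions of the Schrödinger equation with finite variance. No delocalisation hypothesis is needed.

---

The standard lattice model of a disordered conductor is the Anderson Hamiltonian on $\mathbb Z^d$,

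$$H=H_0+v,\qquad (H_0\psi)(x)=\sum_{|y-x|=1}\psi(y),\tag{1}$$

with a random potential $v$. Let $\psi$ be a normalised eigenfunction of a sample with $V$ sites, and put $t=V|\psi(x)|^2$. Random matrix theory (RMT) gives $t$ the density $f_1^{(0)}=e^{-t/2}/\sqrt{2\pi t}$ with time-reversal symmetry ($\beta=1$), and $f_2^{(0)}=e^{-t}$ without it ($\beta=2$). The diffusive nonlinear σ model (NLSM) [1,2] corrects this to

$$f_\beta\simeq f_\beta^{(0)}\,[1+P_\beta\mathcal L_\beta(t)],\qquad \mathcal L_1=\tfrac34-\tfrac32t+\tfrac14t^2,\quad \mathcal L_2=1-2t+\tfrac12t^2.\tag{2}$$

For a wire of length $L$, cross-section $M$ and mean free path $\ell$, it predicts $P_1=P_2\sim L/(M\ell)$.

Mirlin [2] argued that singly scattered paths add a term of order $\lambda_{\rm F}/\ell$, where $\lambda_{\rm F}$ is the Fermi wave length. Uski, Mehlig and Schreiber [3] then observed that (2) still fits thick wires, but that $P_1/P_2$ falls from $1$ to about $1/2$ near $M\sim L$. They left a quantitative theory open.

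Several related results are known. A ballistic NLSM has been applied to billiards [4]. In optics, single scattering near a source produces the $C_0$ correlation, which equals the relative variance of the local density of states [5]. That density of states also governs eigenvector fluctuations on tree-like graphs, according to supersymmetric calculations [6], and provably so for Lévy matrices [7]. Berry's Gaussian-wave conjecture [8] was proved, up to a scale factor, for random regular graphs by Backhausz and Szegedy [9]. Their result was extended to other tree-like graphs in [10].

On the lattice, absolutely continuous spectrum at weak disorder in $d\ge3$ was reported recently [11]. Yang and Yin [12] proved delocalisation, quantum unique ergodicity and RMT level statistics for disorder that vanishes as the sample grows, and announced an extension to fixed weak disorder. Ghosal and Remy [13] obtained the limiting envelopes of critical band matrices. None of these works gives the distribution of $t$ for (1) at fixed disorder.

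In this paper we show that, for $\beta=1$, every large-sample limit has the form

$$t=\rho\,s\,Z^2$$

with three independent factors. Here $Z$ is a standard Gaussian, $s$ is the coarse-grained intensity, and $\rho$ is the normalised local density of states of the infinite lattice. The same factor $\rho$ appears for $\beta=2$.

***Formulation of the problem.*** We write $\langle\cdots\rangle$ for averages and assume that

- $v$ is stationary and ergodic;
- the conditional density of $v_0$, given all other values, is at most $\bar p<\infty$.

This covers independent potentials with bounded density. It also covers Gaussian potentials with the smooth correlator of [3], whose Fourier transform is strictly positive. The mean density of states $\nu(E)$ exists by Wegner's estimate [14].

Let $G=(H-E-i0)^{-1}$ and $\varrho(E)=\pi^{-1}\operatorname{Im}G(0,0)$. Let $\mathcal E$ be the set of energies at which all $G(x,y)$ exist and are finite almost surely, $0<\langle\varrho(E)\rangle<\infty$, and

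$$\frac1{2\eta}\int_{E-\eta}^{E+\eta}\varrho(E')\,dE'\longrightarrow\varrho(E)\quad\text{in mean as }\eta\to0.\tag{3}$$

By Fatou's theorem and Lebesgue differentiation in $L^1$, $\mathcal E$ is the essential support of the absolutely continuous spectrum, up to a null set. It has positive measure for $d\ge3$ and weak uniform disorder [11]. For $E\in\mathcal E$ put

$$K(x,y)=\frac{\operatorname{Im}G(x,y)}{\langle\operatorname{Im}G(0,0)\rangle},\qquad \rho=K(0,0),\qquad \sigma^2=\langle\rho^2\rangle-1.\tag{4}$$

A *stationary wave* is a real random field $\psi$ such that $(v,\psi)$ has a translation-invariant law, $\langle\psi(0)^2\rangle<\infty$, and $H\psi=E\psi$ at every site. It may depend on randomness other than $v$. One example is the field $\Psi$ that, given $v$, is centred Gaussian with covariance $K$. Real eigenfunctions of large samples, viewed from a random site, also converge to stationary waves.

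We ask three questions. Which stationary waves exist? What do they imply for $P_1$ and $P_2$? Does the ballistic term survive in arbitrarily thick wires?

***Method.*** Fix $E\in\mathcal E$. We hide the potential on a sparse set of $n$ sites. The wave then lies in an $n$-dimensional space determined by the visible potential. It must be spread over this space, because the $n$ hidden values can be read off from it. We show that a wave so spread can be a critical point of a local functional only if the Laplacian of that functional vanishes there. A maximum principle completes the argument.

The use of entropy and heat flow to force Gaussian statistics goes back to [9], but the inequality used there needs a tree. Recovering the potential from the wave function is an idea of Kunz and Souillard [15].

We use one consequence of Lusin's theorem repeatedly. If a sequence of pairs converges in law and the law of the first member is fixed, then any measurable function of that member may be adjoined to the convergence. For a cube $B$, let $\partial B$ be its outermost layer and $B^\circ=B\setminus\partial B$.

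**Lemma 1.** *Almost surely, a stationary wave vanishes either identically or nowhere.*

*Proof.* Fix $O\subset B$. Call $x\in O\cap B^\circ$ exposed if it has a neighbour outside $O$. A solution $\phi$ whose zero set in $B$ is $O$ satisfies $H_0\phi(x)=0$ at every exposed site.

Suppose more than $3^d|\partial B|$ sites are exposed. Then more than $|\partial B|$ of them are congruent modulo 3, and their conditions are linearly independent. Hence $\phi|_B$ lies in a fixed linear space of dimension less than $|B^\circ\setminus O|$. On $B^\circ\setminus O$ the potential $v_x=E-H_0\phi(x)/\phi(x)$ is a smooth function of $\phi|_B$, so it lies in a Lebesgue null set.

By stationarity, the probability that $\psi(0)=0$ while a neighbouring value is nonzero is therefore at most $3^d|\partial B|/|B^\circ|$. Let $B$ grow. ∎

Applied to $\Psi$, the lemma shows that $\{\rho=0\}$ is translation invariant. Thus $\rho>0$ almost surely.

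We now define the hidden set. Let $\alpha\to0$, and let $B$ be a cube of side $\lceil\alpha^{-2}\rceil$ with $N$ sites. Form $A_0$ by retaining each site of $B^\circ$ with probability $\alpha$, independently of everything else. Put $A=A_0\cup\partial B$ and $n=|A|$, so that $n/(\alpha N)\to1$ in mean. Let $\mathcal F$ be the σ-field generated by $A$ and the potential outside $A$.

Extend functions on $B$ by zero, and define

$$\mathcal S=\{\phi\in\mathbb R^B:\ (H-E)\phi=0\text{ on }B\setminus A\},$$

$$\mathcal N(\phi)=\alpha\sum_{x\in B}\phi(x)^2+\sum_{a\in A}\big[\phi(a)^2+(H_0\phi)(a)^2\big],\qquad \|\phi\|^2=\frac{\mathcal N(\phi)}{\alpha N}.$$

These objects are $\mathcal F$-measurable. The restriction of $H-E$ to $B\setminus A$ is almost surely invertible, so $\dim\mathcal S=n$. A stationary wave restricts to an element of $\mathcal S$, and $\langle\|\psi\|^2\rangle$ is bounded as $\alpha\to0$.

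Let $Q(x,y)$ be the covariance of the standard Gaussian vector of $(\mathcal S,\mathcal N)$. For this vector a linear functional $l$ has variance $\sup_\phi l(\phi)^2/\mathcal N(\phi)$. In particular,

$$Q\le\alpha^{-1},\qquad \alpha\operatorname{tr}Q\le n.\tag{5}$$

Let $X$ be uniform in $B$. By (5) we can fix a sequence $\alpha\to0$ along which $(v,Q)$, viewed from $X$, converges in law to some $(v,\hat Q)$. Define

$$C(x,y)=\langle\hat Q(x,y)\,|\,v\rangle.$$

This kernel is positive semidefinite, and $\langle C(0,0)\rangle\le1$. It does not depend on any choice of wave.

**Lemma 2.** $\langle C(0,0)\rangle>0$.

*Proof.* For $\phi\in\mathcal S$ write $q=(H-E)\phi$ and $\tilde q(a)=q(a)/\sqrt{1+(v_a-E)^2}$. Then $\sum_A\tilde q^2\le\mathcal N(\phi)$. Abbreviate $[Y]=(\alpha N)^{-1}\langle\sum_{a\in A_0}Y_a\rangle$. Variances below refer to the Gaussian vector, at fixed $v$ and $A$.

*Step 1: the sources $q$ fluctuate.* In the matrix $(H-E)|_B$, replace the diagonal entries on $A$ by $-i$, and let $\mathcal R$ be the inverse. It exists almost surely, is $\mathcal F$-measurable, and satisfies

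$$\sum_{a\in A}|\mathcal R(x,a)|^2=\operatorname{Im}\mathcal R(x,x).$$

This quantity is at most $1$ for $x\in A$. For $x\notin A$, averaging over $v_x$ bounds its mean by $\pi\bar p$.

For $a\in A_0$ let $f=\mathcal R(\cdot,a)$. Its real and imaginary parts lie in $\mathcal S$, and $H_0f=\delta_a+if$ on $A$. Hence

$$\mathcal N(\operatorname{Re}f)+\mathcal N(\operatorname{Im}f)\le5+\alpha\sum_x|\mathcal R(x,a)|^2,$$

and the right side has bounded $[\,\cdot\,]$-average. Moreover,

$$(H-E)f(a)=1+(i+v_a-E)\mathcal R(a,a).$$

Suppose this has modulus below $\epsilon\le1/2$ and $|v_a-E|\le m_0$. Then $|\mathcal R(a,a)|\ge1/(2+2m_0)$, so $v_a$ lies in an $\mathcal F$-measurable interval of length $4(1+m_0)\epsilon$.

Choose $m_0$ large and then $\epsilon$ small, and insert $\operatorname{Re}f$ and $\operatorname{Im}f$ in the variational formula for the variance. With Markov's inequality this gives a constant $c_0>0$ such that $[\operatorname{Var}\tilde q]\ge2c_0$ for small $\alpha$.

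*Step 2: this forces fluctuations in the bulk.* Put $\eta=\kappa\alpha$, with $\kappa\ge1$ chosen below. Let $\Pi$ project onto the absolutely continuous spectral subspace of $H$ for $[E-\eta,E+\eta]$, and set

$$r(x)=\Pi(x,x)/\eta,\qquad U=(H-E)\Pi/\eta.$$

Then $U^2\le\Pi$ and $U(x,y)^2\le\Pi(x,x)\Pi(y,y)$. By (3), $r(0)\to2\varrho>0$ in mean.

Call $x$ good if $|v_x-E|\le m$ and $1/m\le r(x)\le m$. Choose $m\ge1$, independently of $\kappa$, so that a site fails to be good with probability at most $c_0/2$ for small $\eta$. Let $A'$ be the set of good sites in $A_0$.

Restrict the Gaussian vector to the subspace on which $q$ vanishes outside $A'$, on all of $\mathbb Z^d$. The mean codimension is at most $c_0\alpha N$ for small $\alpha$. Restriction lowers the covariance, and it lowers $\sum_A\operatorname{Var}\tilde q$ by at most the codimension. So the restricted vector has $[\operatorname{Var}q]\ge c_0$. The covariance matrix of its sources $(q(a))_{a\in A'}$ is at most $1+m^2$.

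For $a\in A'$, the identity $\Pi q=\eta U\phi$ reads

$$r(a)q(a)=(U\phi)(a)-\eta^{-1}\sum_{b\in A'\setminus\{a\}}\Pi(a,b)q(b).\tag{6}$$

The last term has variance at most $(1+m^2)\eta^{-2}\sum_{b\in A_0\setminus\{a\}}\Pi(a,b)^2$. Averaged over $A_0$, this is at most $(1+m^2)m/\kappa$. Fix $\kappa$ so large that the latter is below $c_0/(4m^2)$. Then (6) gives

$$\frac\kappa N\langle\operatorname{tr}Q\Gamma\rangle\ge\frac{c_0}{4m^2},\qquad \Gamma=\eta^{-1}U\,1_{A'}U.\tag{7}$$

*Step 3: the fluctuations are not confined to a few sites.* We have

$$\operatorname{tr}\Gamma^2=\eta^{-2}\sum_{a,b\in A'}U^2(a,b)^2,\qquad \Gamma(y,y)=\eta^{-1}\sum_{a\in A'}U(a,y)^2.$$

Averaging over $A_0$, with equal and unequal sites treated separately, gives

$$\langle\operatorname{tr}\Gamma^2\rangle\le2m^2\alpha N,\qquad \langle\Gamma(y,y)|v\rangle\le\alpha r(y),\qquad \langle\Gamma(y,y)^2|v\rangle\le(1+m\kappa)\alpha^2r(y)^2.$$

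Since $r$ is uniformly integrable, so is $\Gamma(X,X)/\alpha$.

Let $\mathcal D=\{y:Q(y,y)>\delta\}$. Use $Q\le2(1_{\mathcal D}Q1_{\mathcal D}+1_{\mathcal D^c}Q1_{\mathcal D^c})$. By (5), the first block is at most $1_{\mathcal D}/\alpha$, and the second has squared Hilbert–Schmidt norm at most $\delta N/\alpha$. Therefore

$$N^{-1}\langle\operatorname{tr}Q\Gamma\rangle\le2\big\langle 1_{\mathcal D}(X)\,\Gamma(X,X)/\alpha\big\rangle+2m\sqrt{2\delta}.$$

If $\hat Q(0,0)=0$ almost surely, the first term tends to zero for every $\delta>0$. This contradicts (7). ∎

The next lemma says that a wave has full dimension in $\mathcal S$.

**Lemma 3.** *Let $\psi$ be a nowhere vanishing stationary wave, and let $b,\delta\in(0,1)$. For all sufficiently small $\epsilon$ the following holds. If the $\mathcal F$-measurable sets $\Sigma\subset\mathcal S$ can be covered by $\epsilon^{-(1-b)n}$ balls of radius $\epsilon$, then $\limsup_{\alpha\to0}\mathbb P(\psi|_B\in\Sigma)\le\delta$.*

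*Proof.* Choose $m\ge1$ so large that, for small $\alpha$, two statements hold together with probability at least $1-\delta$. First, $\alpha N/m^2\le bn/4$. Second, all but $bn/4$ sites of $A$ lie in $A_0$ and satisfy $|\psi(a)|\ge2/m$ and $|v_a-E|\le m$.

Let $\phi$ be the centre of a covering ball containing $\psi$. At all but $\alpha N/m^2$ sites of $A$, both $|\psi-\phi|$ and $|H_0\psi-H_0\phi|$ are at most $m\epsilon$. At a site with all these properties, the eigenvalue equation gives, for $\epsilon\le m^{-2}$,

$$|H_0\phi(a)+(v_a-E)\phi(a)|\le2m^2\epsilon,\qquad |\phi(a)|\ge1/m.$$

Thus at least $(1-b/2)n$ hidden potentials lie in intervals of length $4m^3\epsilon$ determined by $\phi$. Condition on $\mathcal F$, and sum over centres and subsets of $A$. The resulting probability is at most

$$\epsilon^{-(1-b)n}\,2^n\,(4m^3\bar p\,\epsilon)^{(1-b/2)n},$$

which is below $2^{-n}$ for small $\epsilon$. ∎

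Approximate critical points with nonzero Laplacian, in contrast, have deficient dimension.

**Lemma 4.** *Let $\Phi$ be a $C^2$ function on an $n$-dimensional Euclidean space, with Hessian norm at most $\Lambda$, where $\Lambda\ge1$. Let $c,\delta\in(0,1]$, and suppose that $\Delta\Phi/n$ changes by at most $c/2$ over distances up to $\delta$. Put $b=c/(4\Lambda)$. For $\epsilon\le\epsilon_0(\Lambda,R,c,\delta)$, the set*

$$\Sigma=\{\phi:\ \|\phi\|\le R,\ \|\nabla\Phi\|\le\epsilon,\ |\Delta\Phi|\ge cn\}$$

*can be covered by $\epsilon^{-(1-b)n}$ balls of radius $\epsilon$.*

*Proof.* Consider the part of $\Sigma$ with $\Delta\Phi>0$; the other part is treated using $-\Phi$. Take a maximal $\epsilon$-separated subset, with $k$ points. The open balls of radius $\epsilon/2$ about these points are disjoint, and $\|\nabla\Phi\|\le2\Lambda\epsilon$ on them.

Transport the balls by the flow $\dot\phi=\nabla\Phi$. At time $\tau$ the gradient is at most $2\Lambda\epsilon e^{\Lambda\tau}$, so each trajectory is within $3\epsilon e^{\Lambda\tau}$ of its original centre. Stop when this distance equals $\delta$.

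Until then $\Delta\Phi\ge cn/2$. By Liouville's formula the volume has grown by a factor of at least $(\delta/3\epsilon)^{2bn}$. The image lies in the ball of radius $R+1$, so

$$k\le[2(R+1)/\epsilon]^n(3\epsilon/\delta)^{2bn}\le\tfrac12\epsilon^{-(1-b)n}$$

for small $\epsilon$. ∎

We combine these lemmas. Let $J\ni0$ be a finite set of sites; a subscript $J$ denotes restriction to $J$. Let $F(v,z)$, $z\in\mathbb R^J$, be measurable in $v$ and $C^3$ in $z$. Assume that $F(v,0)$, $\nabla F(v,0)$, $\nabla^2F$ and $\nabla^3F$ are bounded.

**Lemma 5.** *Let $\psi$ be a nowhere vanishing stationary wave. Suppose that $\langle\nabla F(v,\psi_J)\cdot h_J\rangle=0$ for every stationary wave $h$ such that $(v,\psi,h)$ is jointly stationary. Then*

$$\langle\operatorname{tr}\,C_J\nabla^2F(v,\psi_J)\rangle=0.$$

*Proof.* Put $u_x=\operatorname{tr}Q_{x+J}$. Choose $T_\alpha\to\infty$ so slowly that $\langle u_X1_{u_X\le T_\alpha}\rangle\to\langle\operatorname{tr}\hat Q_J\rangle$. These truncated variables are then uniformly integrable.

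Choose $m_\alpha\to\infty$ with $\alpha m_\alpha^d\to0$. Let $F_\alpha$ be the conditional average of $F$ given the potential within distance $m_\alpha$ of the origin. By martingale convergence and equicontinuity in $z$, $\nabla F_\alpha\to\nabla F$ and $\nabla^2F_\alpha\to\nabla^2F$ in mean square at $(v,\psi_J)$.

Call $x\in B$ admissible if $u_x\le T_\alpha$ and its distance from $A$ exceeds $m_\alpha$. The site $X$ is admissible with probability tending to one. With $\theta_x$ denoting translation, define on $\mathcal S$

$$\Phi(\phi)=\frac1N\sum_{x\text{ admissible}}F_\alpha(\theta_xv,\phi_{x+J}).$$

This function is $\mathcal F$-measurable. With respect to $\|\cdot\|$ its Hessian is bounded by a constant $\Lambda$, and its Laplacian satisfies

$$\frac{\Delta\Phi(\phi)}{\alpha N}=\frac1N\sum_{x\text{ admissible}}\operatorname{tr}\,Q_{x+J}\nabla^2F_\alpha(\theta_xv,\phi_{x+J}).\tag{8}$$

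We first show that $\langle\|\nabla\Phi(\psi)\|\rangle\to0$. Let $h_\alpha\in\mathcal S$ be a unit vector along $\nabla\Phi(\psi)$. Its mean square over $B$ is at most one, and it solves the eigenvalue equation outside a vanishing fraction of sites. Hence every limit of $(v,\psi,h_\alpha)$ viewed from $X$ is stationary, and its last member $h$ is a stationary wave.

Now $\|\nabla\Phi(\psi)\|$ is the derivative of $\Phi$ along $h_\alpha$. Its mean converges along the subsequence to $\langle\nabla F\cdot h_J\rangle=0$. The passage to the limit is justified because $h_\alpha(X)$ is bounded in mean square, while $\nabla F(v,\psi_J)$ is square integrable with a fixed law.

Next, for any $T$, the values of (8) at $\phi$ and $\phi'$ differ by at most a constant times

$$T\|\phi-\phi'\|+N^{-1}\sum_{x\text{ admissible}}u_x1_{u_x>T}.$$

The second term has uniformly small mean when $T$ is large. Given $c$, we can therefore choose $\delta$ and $R$ so that, with probability arbitrarily close to one, the hypothesis of Lemma 4 holds and $\|\psi\|\le R$. Whether that hypothesis holds is an $\mathcal F$-measurable event.

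Lemmas 3 and 4 now give $\mathbb P(|\Delta\Phi(\psi)|\ge cn)\to0$ for every $c>0$. Since $|\Delta\Phi|\le\Lambda n$, the mean of (8) at $\phi=\psi$ tends to zero.

It remains to identify this limit. Uniform integrability lets us replace $F_\alpha$ by $F$. Given $v$, the wave is independent of $A$, so we may also replace $\nabla^2F$ by $Y(v)=\langle\nabla^2F(v,\psi_J)|v\rangle$. The limit is then

$$\langle\operatorname{tr}\hat Q_JY\rangle=\langle\operatorname{tr}C_JY\rangle=\langle\operatorname{tr}C_J\nabla^2F\rangle.\qquad∎$$

***Results.*** We begin with the infinite lattice.

**Theorem 1.** *Let $E\in\mathcal E$. For every stationary wave, $(v,\psi)$ has the law of $(v,\sqrt s\,\Psi)$, where $s\ge0$ is independent of $(v,\Psi)$.*

*Proof.* By Lemma 2 we may rescale $C$ so that $\langle C(0,0)\rangle=1$. Given $v$, let $\Psi_C$ be a centred Gaussian field with covariance $C$.

Let $f(v,z)$, $z\in\mathbb R^J$, be a smooth function of finitely many variables, bounded together with its derivatives. Let $f_s(v,z)$ be the average of $f(v,z+\sqrt s\,\Psi_{C,J})$ at fixed $v$. Then

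$$\partial_sf_s=\tfrac12\operatorname{tr}C_J\nabla^2f_s.$$

For $\lambda>0$, maximise

$$\mathcal J=\langle f_s(v,\psi_J)-2\lambda\psi(0)^2\rangle-\lambda s$$

over numbers $s\ge0$ and laws of stationary waves. Along a maximising sequence $s$ and $\langle\psi(0)^2\rangle$ are bounded. Weak limits are again stationary waves, and $\mathcal J$ is upper semicontinuous, so a maximiser exists.

The functional $\mathcal J$ is affine in the law. Since $v$ is ergodic, almost every ergodic component of a stationary wave is a stationary wave for the same law of $v$. We may thus take the maximiser to be ergodic.

Suppose it is not identically zero. By Lemma 1 it vanishes nowhere. Varying $\psi$ to $\psi+\epsilon h$ shows that Lemma 5 applies to $F=f_s-2\lambda z_0^2$. This gives $\langle\operatorname{tr}C_J\nabla^2f_s\rangle=4\lambda$, and hence

$$\partial_s\mathcal J=2\lambda-\lambda>0,$$

contradicting maximality. The maximum is therefore attained at $\psi\equiv0$.

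Compare this maximum with the value of $\mathcal J$ at $s=0$ for an arbitrary stationary wave, and let $\lambda\to0$. We obtain

$$\langle f(v,\psi_J)\rangle\le\sup_{s\ge0}\,\langle f(v,\sqrt s\,\Psi_{C,J})\rangle.$$

These test functions form a linear space that determines weak convergence. By the Hahn–Banach theorem, the law of $(v,\psi)$ is a weak limit of mixtures of the laws of $(v,\sqrt s\,\Psi_C)$. The mixing measures are tight, because $\Psi_C(0)\ne0$ with positive probability and $\psi(0)$ is finite. So the limit is itself such a mixture.

Finally, apply this conclusion to $\Psi$. Conditional covariances give $K=\langle s\rangle C$, and the normalisations force $C=K$. ∎

Every law of $s$ with finite mean yields a stationary wave, so the classification is complete.

We turn to finite samples. These are boxes whose sides all tend to infinity, at arbitrary relative rates, with any self-adjoint boundary conditions. The law of the potential is fixed. For $\beta=1$ the Hamiltonian and the wave function are real. For $\beta=2$ the hoppings carry phases whose flux per plaquette tends to zero uniformly; this includes an Aharonov–Bohm flux and a weak magnetic field. We evaluate $t$ at a uniformly chosen site, and view $v$ from that site.

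**Theorem 2.** *(a) Let $E\in\mathcal E$. In each sample choose any unit vector with $\|(H-E)\psi\|_{\ell^2}\to0$ in probability, for instance any eigenfunction whose energy tends to $E$. Every subsequential limit law of $(v,t)$ has the form*

$$t=\rho\,(s_1Z_1^2+s_2Z_2^2).\tag{9}$$

*Here $Z_1,Z_2$ are standard Gaussians, $s_1,s_2\ge0$, and $v$, $(s_1,s_2)$, $Z_1$, $Z_2$ are independent. For $\beta=1$ one has $s_2=0$, and the whole limiting field is $\sqrt{s_1}\,\Psi$.*

*(b) Choose instead one of the $V$ eigenfunctions uniformly. In every limit its energy $E$ has density $\nu$ and is independent of $v$. Given almost any $E$, (9) holds if $E\in\mathcal E$, and $t=0$ otherwise.*

*Proof.* (a) View $\sqrt V\psi$ from the random site. Its mean square is at most one, so limits exist. The boundary occupies a vanishing fraction of the sample, so they are stationary and solve $H\psi=E\psi$. For $\beta=1$, Theorem 1 applies directly.

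For $\beta=2$, multiply by a uniform random phase, and gauge away the hopping phases along fixed paths from the chosen site. The remaining phases tend to zero locally. Moving the site changes the gauge by an asymptotically constant phase. Hence $(v,\operatorname{Re}\psi,\operatorname{Im}\psi)$ is stationary in the limit, and both parts are stationary waves for the real operator (1).

Pass to an ergodic component. Each combination $a_1\operatorname{Re}\psi+a_2\operatorname{Im}\psi$ is then an ergodic stationary wave, so its variable $s$ in Theorem 1 is constant. That constant is $a^TSa$, where $S$ is the second-moment matrix of $(\operatorname{Re}\psi(0),\operatorname{Im}\psi(0))$ in the component.

By the Cramér–Wold theorem this pair is, given $v$, Gaussian with covariance $\rho S$. Let $s_1,s_2$ be the eigenvalues of $S$. They are independent of $v$, since $v$ has the same law in every component.

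(b) The ergodic theorem gives the independence of $E$ and $v$. Conditionally on $E$, the argument in (a) applies. For bounded continuous $a(v)$ and continuous compactly supported $w$, completeness of the eigenfunctions and strong resolvent convergence give

$$\langle a(v)\,w(E)\,t\rangle_{\rm sample}\longrightarrow\langle a(v)\,w(H)(0,0)\rangle.\tag{10}$$

By Fatou's lemma, the limiting measure $\langle t|E,v\rangle\,\nu(E)\,dE$ is dominated by the spectral measure of $H$ at the origin. Being absolutely continuous, it satisfies

$$\nu(E)\,\langle t|E,v\rangle\le\varrho(E).\tag{11}$$

The right side vanishes for almost every $E\notin\mathcal E$. ∎

By the ergodic theorem, $s=s_1+s_2$ is the spatial average of the intensity of the limiting field. It is thus the envelope of the wave function. If $t$ is uniformly integrable, for example if $\langle t^2\rangle$ stays bounded as expected in a metal, then $\langle s\rangle=1$. RMT corresponds to $\rho=1$ together with $(s_1,s_2)=(1,0)$ or $(\frac12,\frac12)$.

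We now compare with [3]. Define $P_\beta$ by the second moment, as (2) prescribes:

$$\langle t^2\rangle=(1+2/\beta)(1+2P_\beta/\beta).\tag{12}$$

For a limit law with $\langle s\rangle=1$ and finite second moment, (9) gives exactly

$$P_\beta=\frac\beta2\,\sigma^2+(1+\sigma^2)D_\beta,\tag{13}$$

where

$$D_1=\tfrac12\operatorname{Var}s,\qquad D_2=\operatorname{Var}s+\tfrac12\langle(s_1-s_2)^2\rangle.$$

The number $\sigma^2$ is independent of $\beta$ and of the geometry. The nonnegative terms $D_\beta$ depend only on the envelope.

The shape (2) also follows. Put $Y=(\rho s_1,\rho s_2)$, and let $Y^0$ be its RMT value. In total variation,

$$\big\|f_\beta-f_\beta^{(0)}(1+P_\beta\mathcal L_\beta)\big\|\le{\rm const}\,\langle|Y-Y^0|^3\rangle.\tag{14}$$

Indeed, the law of $y_1Z_1^2+y_2Z_2^2$ depends smoothly on $y$ in this norm near $Y^0$ (with $y_2=0$ for $\beta=1$), and has norm one for all $y$. Its second-order Taylor remainder is therefore at most ${\rm const}\,|y-Y^0|^3$ everywhere.

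To identify the Taylor terms, expand the Laplace transform $\prod_i(1+2y_iz)^{-1/2}$. The linear term averages to zero. The quadratic term averages to $3P_1z^2(1+2z)^{-5/2}$ for $\beta=1$, and to $P_2z^2(1+z)^{-3}$ for $\beta=2$. These are the transforms of $P_\beta f_\beta^{(0)}\mathcal L_\beta$, which proves (14).

Our last result needs no assumption on the envelope. Fix a smooth, compactly supported energy window $w\ge0$ with $\int w\nu>0$. For a finite sample, define $P_\beta$ by (12), averaging over all eigenfunctions with weight $w$. Set $\sigma^2=\infty$ outside $\mathcal E$.

**Theorem 3.** *For every sequence of samples as above,*

$$\liminf P_\beta\ge\frac\beta2\,\frac{\int w\nu\,\sigma^2\,dE}{\int w\nu\,dE}>0.\tag{15}$$

*In particular, let $d=3$, let the $v_x$ be independent and uniform on $[-W/2,W/2]$, and let $w$ be supported in $(-6,6)$. Write $G_0,\nu_0$ for the clean Green function and density of states, and $j_x=-\pi^{-1}\operatorname{Im}[G_0(0,x)^2]$. Then*

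$$\liminf_{W\to0}\ \frac{12}{W^2}\,\liminf P_\beta\ \ge\ \frac\beta2\,\frac{\int w\,\nu_0^{-1}\sum_xj_x^2\,dE}{\int w\nu_0\,dE}.\tag{16}$$

*Proof.* It suffices to consider subsequences with bounded $P_\beta$. Then $w(E)t$ is uniformly integrable, so (10) passes to the limit law as an equality. On $\{w>0\}$ the spectral measure is therefore absolutely continuous, $\langle\varrho\rangle=\nu$, and (11) is an equality.

It follows that $w\nu$-almost every $E$ lies in $\mathcal E$, with $\langle s|E\rangle=1$ and $\nu\rho=\varrho$. Fatou's lemma and (9) now give the first inequality in (15).

For strict positivity, write $G(0,0)=(v_0-\zeta)^{-1}$, where $\zeta$ does not depend on $v_0$. As a function of $v_0$, $\rho$ takes each positive value at most twice. Thus $\rho\ne1$ almost surely, and $\sigma^2>0$.

To prove (16), take finitely many smooth real functions $h_x(E)$, put $\xi=\sum_xh_xv_x$, and use $(\rho-1)^2\ge2(\rho-1)\xi-\xi^2$. Since $\|v\|\le W/2$, expanding the smooth function $(wh_x)(H)$ in operator norm gives

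$$\int w\nu\,\langle\rho\,\xi\rangle\,dE=\sum_x\langle v_x\,(wh_x)(H)(0,0)\rangle=\frac{W^2}{12}\sum_x\int wh_xj_x\,dE+O(W^3).$$

Also $\langle\xi\rangle=0$, $\langle\xi^2\rangle=(W^2/12)\sum_xh_x^2$, and $\nu\to\nu_0$ weakly. Hence

$$\liminf_{W\to0}\frac{12}{W^2}\int w\nu\,\sigma^2\,dE\ge\sum_x\int w\,(2h_xj_x-\nu_0h_x^2)\,dE.$$

Let $h_x$ approach $j_x/\nu_0$, and include more and more sites. ∎

The right side of (16) is positive. Indeed, for a neighbour $e$ of the origin, $6G_0(0,e)=1+EG_0(0,0)$, so $j_0$ and $j_e$ cannot both vanish when $E\ne0$. The sum in (16) describes paths that scatter once, at $x$. Evaluated with continuum Green functions, $(W^2/12)\nu_0^{-2}\sum_xj_x^2$ becomes $\lambda_{\rm F}/(2\ell)$. This is the $C_0$ correlation [5], and it has the order estimated in [2].

***Conclusions.*** We have classified the stationary waves of the Anderson model throughout its absolutely continuous spectrum. Three consequences bear on the observations of [3].

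First, the ballistic contribution is the independent factor $\rho$ in (9), to all orders in the disorder. It cannot be removed by changing the geometry. The diffusive prediction $P_\beta\to0$ for $M/L\to\infty$ is false at every fixed disorder strength. This is so even for smooth potentials, where agreement with the NLSM can only be approximate.

Second, (14) explains why the NLSM polynomials still fit when the NLSM coefficients fail. Weak fluctuations of $\rho$ and of the envelope produce the same polynomials.

Third, (13) makes the crossover quantitative. If the envelope takes its RMT value and $\sigma^2$ is finite, then $P_1/P_2=1/2$ exactly. If $D_1=D_2=D$, as the NLSM predicts, then

$$\frac{P_1}{P_2}=\frac{\sigma^2/2+(1+\sigma^2)D}{\sigma^2+(1+\sigma^2)D}.$$

With the estimates $D\sim L/(M\ell)$ and $\sigma^2\sim1/\ell$ in lattice units, this ratio changes from $1$ to $1/2$ at $M\sim L$, as seen in [3].

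The law of the envelope is not determined here. The equality $D_1=D_2$ and the estimate for $D$ are NLSM input, and we have not excluded $s=0$, which is expected in wires much longer than the localisation length. Theorems 1–3 do not depend on these points. Rates of convergence, and magnetic fields of fixed strength, also remain open.
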